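\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
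\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Weyl's law and Connes' question for eigenvalues]{Weyl's law and Connes' question for the eigenvalues of non-self-adjoint pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible limit distributions of the eigenvalues of a classical pseudo-differential operator ($\Psi$DO) of negative order with a given complex principal symbol, on a closed manifold of dimension at least two. We prove that:
(i) every limit distribution is obtained from the Weyl measure by subtracting the Laplacian of a nonnegative function;
(ii) for an open and dense set of elliptic symbols the resulting constraints are the only ones, and a Baire generic operator with the given symbol has every admissible measure as a limit distribution;
(iii) whenever the Poisson bracket of the symbol with its conjugate is not identically zero, Weyl's law for eigenvalues holds for almost every smoothing perturbation and fails for a generic one.
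Thus Connes' question on the spectral asymptotics behind his trace theorem, which has a positive answer for singular values, has a negative answer for eigenvalues.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Pseudo-differential operators}

Throughout, $X$ is a closed connected Riemannian manifold of dimension $d\ge2$, and $T$ is a classical $\Psi$DO of order $-m<0$ on $L_2(X)$ with complex-valued principal symbol $\sigma\not\equiv0$. We put $\rho=d/m$. The operator $T$ is compact. Its singular values are denoted by $s_j(T)$. Its nonzero eigenvalues $\lambda_j(T)$ are repeated according to algebraic multiplicity and ordered by decreasing modulus.

The smoothing operators form a Fr\'echet space $\Psi^{-\infty}$ with the norms
\[
\|K\|_M=\|K\|_{H^{-M}\to H^M},\qquad M\in\mathbb N .
\]
The operators $T+K$, $K\in\Psi^{-\infty}$, share the complete symbol of $T$. A property is called \emph{generic} if it holds for all $K$ in a dense $G_\delta$ subset of $\Psi^{-\infty}$.

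\subsection{Noncommutative geometry}

For $m=d$, Connes' trace theorem \cite{C88} computes every Dixmier trace of $T$ from $\sigma$. In the form proved by Kalton, Lord, Potapov and Sukochev \cite{KLPS}, it is a statement about eigenvalues:
\begin{equation}\label{klps}
\sum_{j\le n}\lambda_j(T)=\frac{\log n}{d(2\pi)^d}\int_{S^*X}\sigma+O(1).
\end{equation}
No self-adjointness is needed here. The following question from 2017 is recorded in \cite{MXZ}.

\begin{question}[Connes]\label{Q}
Does the spectrum of a classical $\Psi$DO of order $-d$ obey an asymptotic formula from which the trace theorem can be read off without extended limits?
\end{question}

For singular values, and for eigenvalues of self-adjoint operators, the answer is yes. By the theorem of Birman and Solomyak \cite{BS77},
\[
\lim_{t\to0}t^\rho\,\#\{j:s_j(T)>t\}=V:=\frac1{d(2\pi)^d}\int_{S^*X}|\sigma|^{\rho},
\]
and there are similar formulas for the positive and negative eigenvalues when $T=T^*$. Ponge \cite{P23,P26} has developed this answer within noncommutative geometry. McDonald, Xiong and Zhang \cite{MXZ} have extended it to symbols with values in a semifinite von Neumann algebra. These results reach a general $T$ through $|T|$, $\Re T$ and $\Im T$. They do not describe the numbers $\lambda_j(T)$ in \eqref{klps}, which are the subject of this paper.

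\subsection{Weyl's law}

On $\C^*=\C\setminus\{0\}$ consider the Radon measures
\[
\mu_h(T)=h^d\sum_j\delta_{h^{-m}\lambda_j(T)}\quad(0<h\le1),\qquad \nu=(2\pi)^{-d}\sigma_*(dx\,d\xi).
\]
Note that $\nu(\{|z|>s\})=Vs^{-\rho}$. \emph{Weyl's law for eigenvalues} is the statement that $\mu_h(T)\to\nu$ vaguely as $h\to0$. In general, we write $\cL(T)$ for the set of vague limit points of $\mu_h(T)$ as $h\to0$.

Much is known about this law for non-self-adjoint elliptic operators. It holds when the principal symbol is positive \cite{MM}. Seeley \cite{Se86} found an elliptic operator on the circle with empty spectrum. Agranovich and Markus \cite{AM} estimated the counting function for operators far from self-adjoint ones. Melin and Sj\"ostrand \cite{MS03} showed that for certain analytic operators in dimension two the eigenvalues follow a complex Bohr--Sommerfeld rule instead. In the other direction, Hager \cite{H06}, Hager and Sj\"ostrand \cite{HS}, and Bordeaux Montrieux and Sj\"ostrand \cite{BMS} proved that small random perturbations restore Weyl's law; see the monograph \cite{Sj}. To our knowledge, the set of distributions that can occur for a given symbol has not been determined before.

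\subsection{Main results}

Let $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$, and put
\[
\beta=\tfrac1i\{\sigma,\bar\sigma\},\qquad \Gamma=\overline{\sigma(T^*X\setminus0)},\qquad \Sigma=\sigma(\{\beta>0\})\setminus\{0\}.
\]
The symbol $\sigma$ is a submersion wherever $\beta\ne0$. So $\Sigma$ is an open cone, and on compact subsets of $\Sigma$ the measure $\nu$ dominates a positive multiple of Lebesgue measure $d^2z$. The letter $\Delta$ denotes the Laplacian in the complex plane.

\begin{definition}\label{adm}
A positive Radon measure $\mu$ on $\C^*$ is \emph{admissible}, written $\mu\in\cA(\sigma)$, if
\[
\mu=\nu-\tfrac1{2\pi}\Delta w
\]
for some $w\in L_{1,\mathrm{loc}}(\C^*)$ such that
\begin{enumerate}[\rm(a)]
\item $w\ge0$, and the mean of $w$ over $|z|=s$ is at most $Vs^{-\rho}/\rho$ for almost every $s>0$;
\item $w=0$ outside $\Gamma$.
\end{enumerate}
\end{definition}

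Our first result says that the potential of the eigenvalues lies below the potential of $\nu$. It is a version of determinant bounds used in \cite{MS02,HS}.

\begin{theorem}\label{thmA}
Every $\mu\in\cL(T)$ has the form $\nu-\frac1{2\pi}\Delta w$ with $w$ satisfying {\rm(a)}. If $T$ is elliptic and injective, or if $\Gamma=\C$, then $\cL(T)\subset\cA(\sigma)$.
\end{theorem}

The central result is the converse.

\begin{definition}\label{reg}
The symbol $\sigma$ is \emph{regular} if $\nu$ is absolutely continuous and one of the following holds:
\begin{enumerate}[\rm(R1)]
\item $\Sigma=\C^*$;
\item $\sigma$ is elliptic, $\Gamma$ is a sector of opening in $(0,2\pi)$, $\Sigma$ is its interior, and the minimum and maximum of $\arg\sigma$ on $S^*X$ are nondegenerate in the sense of Morse--Bott.
\end{enumerate}
\end{definition}

Regular symbols contain an open and dense set of elliptic symbols (Proposition \ref{regular-generic}).

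\begin{theorem}\label{thmB}
Suppose that $\sigma$ is regular.
\begin{enumerate}[\rm(i)]
\item For every $\mu\in\cA(\sigma)$ there are finite rank operators $K_h\in\Psi^{-\infty}$, with $\|K_h\|_M=O(h^\infty)$ for every $M$, such that $\mu_h(T+K_h)\to\mu$ as $h\to0$.
\item For generic $K\in\Psi^{-\infty}$,
\[
\cL(T+K)=\cA(\sigma).
\]
\end{enumerate}
\end{theorem}

So the complete symbol of $T$ imposes nothing on the limit distributions beyond Theorem \ref{thmA}, and a single generic operator passes through all admissible distributions.

The third result needs neither ellipticity nor regularity. Let $(\phi_j)_{j\ge1}$ be an orthonormal eigenbasis of the Laplace--Beltrami operator, ordered by increasing eigenvalue. Let $Z_{jk}$ be independent and uniformly distributed in the discs $|z|\le\exp(-\log^2(j+k))$, and put $K_\omega=\sum_{j,k}Z_{jk}\langle\cdot,\phi_k\rangle\phi_j$. This operator lies in a fixed bounded subset of $\Psi^{-\infty}$.

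\begin{theorem}\label{thmC}
\begin{enumerate}[\rm(i)]
\item Almost surely, $T+K_\omega$ satisfies Weyl's law for eigenvalues.
\item If $\beta\not\equiv0$, then for generic $K\in\Psi^{-\infty}$ the function $n(t)=\#\{j:|\lambda_j(T+K)|>t\}$ satisfies
\[
\liminf_{t\to0}t^\rho n(t)<V<\limsup_{t\to0}t^\rho n(t).
\]
\end{enumerate}
\end{theorem}

Part (i) is a variant of the results of \cite{HS,BMS}, included for contrast. Part (ii) with $m=d$ answers Question \ref{Q} for eigenvalues in the negative. The sums \eqref{klps} are determined by the symbol, but $j|\lambda_j(T+K)|$ generically has no limit. In Example \ref{ex1} the lower and upper limits in (ii) are exactly $0$ and $eV$.

Two limitations should be noted. Our perturbations are smoothing operators, not potentials. Also, Theorem \ref{thmB} prescribes the limit for an $h$-dependent family, and the limit points for a fixed operator. We do not claim that every admissible homogeneous measure is the full limit of $\mu_h(T+K)$ for some fixed $K$.

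\subsection{Method}

A rank one perturbation multiplies the characteristic determinant by a meromorphic function $\Phi$, as in pole assignment in control theory \cite{W}. The perturbation is very small if all residues of $\Phi$ are very small, but such a $\Phi$ leaves the limit distribution unchanged.

We get around this in two stages. First, the quasimodes given by H\"ormander's bracket condition \cite{Z01,DSZ} can be taken holomorphic in the spectral parameter. We use this to realize, at cost $O(h^\infty)$, a rational function that is close to $0$ inside a region and close to $1$ outside. Second, we create a sparse lattice of eigenvalues inside the region, which turns this polynomial smallness into exponential smallness. That margin absorbs the errors made in moving a positive proportion of the spectrum.

Section \ref{s-det} proves the determinant estimates and Theorem \ref{thmA}. Section \ref{s-rand} treats random perturbations. Sections \ref{s-tools} and \ref{s-main} contain the construction, Section \ref{s-gen} deduces the remaining results, and Section \ref{s-ex} gives examples.

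\section{Determinant estimates}\label{s-det}

In this section we compare $T$ with a normal operator and estimate its characteristic determinant at scale $h$.

\subsection{Notation}

We write
\[
A=h^{-m}T,\qquad N=h^{-d},\qquad \Lambda=(1+\Delta_X)^{1/2},
\]
where $\Delta_X\ge0$ is the Laplace--Beltrami operator. All statements are for sufficiently small $h$. Inner products are linear in the first variable, and $D(z,s)$ is an open disc. For a fixed small $r_0>0$ we put
\[
\Ann=\{r_0<|z|<1/r_0\},\qquad U(z)=\int_{|t|>r_0/4}\log|1-t/z|\,d\nu(t).
\]
On $|z|>r_0$ the function $U$ is bounded and $\Delta U=2\pi\nu$. Constants may depend on $T$ and $r_0$.

Since $s_j(T)\lesssim j^{-1/\rho}$, Weyl's inequality gives $|\lambda_j(T)|\lesssim j^{-1/\rho}$. Hence
\begin{equation}\label{tight}
\mu_h(T)(\{|z|>s\})\lesssim s^{-\rho}\quad\text{uniformly in }h.
\end{equation}

We use the Weinstein--Aronszajn formula \cite[Ch.~IV, \S6]{Ka}. If $B$ is compact and $Y$ has finite rank, then at each point of $\C^*$ the order of $\det(1+Y(B-z)^{-1})$ equals the algebraic multiplicity for $B+Y$ minus that for $B$.

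\subsection{Approximation by a normal operator}

\begin{lemma}\label{normal}
There is $\kappa\in(0,1)$, depending only on $d$ and $m$, such that $A=\cN+E+F$, where $\cN$ is normal and of finite rank, and
\[
\|E\|\le h^\kappa,\qquad \rank F\le h^\kappa N,\qquad \|\cN\|+\|F\|\lesssim h^{-m}.
\]
The counting measure of the nonzero eigenvalues of $\cN$ is the push-forward of $(2\pi h)^{-d}dx\,d\xi$ under a function $\sigma_h$ on a set $\mathcal O\subset T^*X$, and
\[
|\sigma_h-\sigma|\le h^\kappa\ \text{on }\mathcal O,\qquad \vol(\{|\sigma|>h^\kappa\}\setminus\mathcal O)\le h^\kappa .
\]
This holds uniformly when a bounded subset of $\Psi^{-\infty}$ is added to $T$.
\end{lemma}

\begin{proof}
Fix a small $\gamma>0$. Take $0\le\psi\le1$ equal to $1$ on $[h^\gamma,h^{-\gamma}]$ and supported in $[h^\gamma/2,2h^{-\gamma}]$, with $|t^j\psi^{(j)}(t)|\le C_j$. The operators $B=\psi(h\Lambda)$ form a bounded family in $\Psi^0_{1,0}$, with principal symbol $\psi(h|\xi|)$ \cite[Ch.~XII]{Ta}. The operator $A(1-B)$ is the sum of one of rank $O(h^{\gamma d}N)$ and one of norm $O(h^{\gamma m})$. Weyl's law with remainder for $\Lambda$ gives
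\begin{equation}\label{trB}
\tr B^2=(2\pi h)^{-d}\int\psi(|\xi|)^2\,dx\,d\xi+O(h^{1-C\gamma}N).
\end{equation}

Triangulate $X$ so that each simplex lies in a chart, and identify functions with half-densities. Let $Q$ run over the cubes of a grid of mesh $h^{1/2}$ that are contained in a simplex, and let $x_Q$ be the centre of $Q$. For $\xi\in2\pi h^{1/2}\mathbb Z^d$ with $h^\gamma/4\le|\xi|_{x_Q}\le4h^{-\gamma}$, put
\[
e_{Q,\xi}=h^{-d/4}\mathbf 1_Q\,e^{ix\cdot\xi/h}.
\]
These $O(h^{-\gamma d}N)$ vectors are orthonormal. Each corresponds to a cell $Q\times(\xi+[0,2\pi h^{1/2})^d)$ of volume $(2\pi h)^d$.

Smoothing $\mathbf 1_Q$ on the scale $h^{3/4}$ changes $e=e_{Q,\xi}$ by $O(h^{1/8})$. Apply the symbol expansion to the smoothed function and use $\|AB\|\lesssim h^{-\gamma m}$. With symbols evaluated at $(x_Q,\xi)$, this gives
\begin{equation}\label{wkb}
\|Be-\psi e\|+\|ABe-\sigma\psi e\|\lesssim h^{1/8-C\gamma}.
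\end{equation}
Let $P$ be the projection onto the span of these vectors, and let $\cN'=\sum\sigma\psi\,\langle\cdot,e\rangle e$. By \eqref{trB} and \eqref{wkb},
\[
\|B(1-P)\|_2^2=\tr B^2-\sum\|Be\|^2\lesssim h^{1/8-C\gamma}N .
\]
The norm of $A$ on $\ran B$ is $O(h^{-\gamma m})$. Using \eqref{wkb} again, we get $\|AB-\cN'\|_2^2\lesssim h^{1/8-C\gamma}N$. Choose $\gamma$ so that the exponent exceeds $1/10$. Then $AB-\cN'$ is the sum of an operator of norm at most $h^{1/30}$ and one of rank $O(h^{1/30}N)$.

Let $\cN$ be the part of $\cN'$ with $h^\gamma\le|\xi|_{x_Q}\le h^{-\gamma}$. The omitted terms contribute rank $O(h^{\gamma d}N)$ and norm $O(h^{\gamma m})$. Let $\mathcal O$ be the union of the retained cells, and let $\sigma_h=\sigma(x_Q,\xi)$ on each of them. Then $|\sigma_h-\sigma|\lesssim h^{1/2-C\gamma}$. The complement of $\mathcal O$ consists of a set of volume $O(h^{\gamma d}+h^{1/2-C\gamma})$ and a set on which $|\sigma|\lesssim h^{\gamma m}$. Any sufficiently small $\kappa$ now works.
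\end{proof}

\subsection{The characteristic determinant}

\begin{lemma}\label{det}
Let $K$ be compact with $\|K\|\le h^\kappa$. There is a holomorphic function $D$ on $\{|z|>r_0\}\cup\{\infty\}$, with $D(\infty)=1$, whose zeros are the eigenvalues of $A+K$ there, counted with multiplicity, and such that
\[
-Ch^{\kappa/2}\Big(\log\tfrac1h+\log^+\|(A+K-z)^{-1}\|\Big)\le\frac{\log|D(z)|}{N}-U(z)\le Ch^{\kappa/2}\log\tfrac1h .
\]
\end{lemma}

\begin{proof}
Write $\cN=\cN_1+\cN_2$, where $\cN_1$ carries the eigenvalues of modulus greater than $r_0/4$. Then $\rank\cN_1\lesssim N$. For $0\le s\le1$ put $A_s=\cN_2+s(E+K)$, so that $\|A_s\|\le r_0/2$. Define
\[
D(z)=\det\big(1+(\cN_1+F)(A_1-z)^{-1}\big).
\]
This function has the required zeros.

Fix $z$ and put $\alpha=h^{\kappa/2}$. Obtain $\cN_z$ from $\cN_1$ by replacing with $0$ the eigenvalues $t$ with $|1-t/z|<\alpha$. By homogeneity, $\nu(\{s\le|t|\le(1+a)s\})\lesssim a$ for $s\ge r_0/8$ and $a>0$. So Lemma \ref{normal} shows that $O(\alpha N)$ eigenvalues are replaced. It also shows that the remaining nonzero ones satisfy
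\[
\sum\log|1-t/z|=NU(z)+O\big(\alpha N\log\tfrac1h\big).
\]
Here we use that $t\mapsto\log\max(|1-t/z|,\alpha)$ has Lipschitz constant $O(1/\alpha)$.

Put $D_s=\det(1+\cN_z(A_s-z)^{-1})$. The sum just computed is $\log|D_0|$. Since $\cN_2+\cN_z$ is normal and $h^\kappa=o(\alpha)$, we have $\|(A_s+\cN_z-z)^{-1}\|\lesssim1/\alpha$. Therefore
\[
\frac{d}{ds}\log D_s=\tr\Big[(E+K)\big((A_s+\cN_z-z)^{-1}-(A_s-z)^{-1}\big)\Big]=O(\alpha N),
\]
because the operator in brackets has rank $O(N)$ and norm $O(h^\kappa/\alpha)$.

Finally, $Y=\cN_1+F-\cN_z$ has rank $O(\alpha N)$ and norm $O(h^{-m})$, and
\[
\frac{D(z)}{D_1}=\det\big(1+Y(A_1+\cN_z-z)^{-1}\big),\qquad
\frac{D_1}{D(z)}=\det\big(1-Y(A+K-z)^{-1}\big).
\]
Both estimates follow from $|\det(1+Y')|\le(1+\|Y'\|)^{\rank Y'}$.
\end{proof}

Pairing with $\Delta\psi$ gives the following consequence.

\begin{corollary}\label{count}
For $K$ as above and $\psi\in C_c^2(\Ann)$,
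\[
\Big|\frac1N\sum_j\psi(\lambda_j(A+K))-\int\psi\,d\nu\Big|\lesssim h^{\kappa/2}\|\Delta\psi\|_\infty\Big(\log\tfrac1h+\int_\Ann\log^+\|(A+K-z)^{-1}\|\,d^2z\Big).
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\mu_h(T)\to\mu$ along a sequence, and apply Lemma \ref{det} with $K=0$. The functions $N^{-1}\log|D|$ are subharmonic on $\{|z|>r_0\}\cup\{\infty\}$ and are at most $U+o(1)$. Their circular means are nonnegative, since $D(\infty)=1$. A subsequence therefore converges in $L_{1,\mathrm{loc}}$ to a subharmonic $u\le U$ with nonnegative circular means and $\Delta u=2\pi\mu$. The mean of $U$ over $|z|=s>r_0$ is
\[
\int\log^+(|t|/s)\,d\nu(t)=Vs^{-\rho}/\rho .
\]
So $w=U-u$ satisfies (a) on $|z|>r_0$.

Suppose that $T$ is elliptic and injective and that $\Gamma\ne\C$. The symbol omits a ray, so $T$ has index zero, and $P=T^{-1}$ is a classical elliptic operator of order $m$. By Seeley's theorem \cite{Se67}, $\|(P-\zeta)^{-1}\|\lesssim|\zeta|^{-1}$ for large $\zeta$ in closed cones that avoid the range of $1/\sigma$. With $\zeta=h^{-m}/z$ we have
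\[
(A-z)^{-1}=-z^{-1}\big(1+\zeta(P-\zeta)^{-1}\big).
\]
This is bounded locally uniformly outside $\Gamma$. By the lower bound in Lemma \ref{det}, $w=0$ there.

Now let $r_0\to0$. The functions $w$ so obtained are locally bounded in $L_1$ and differ by harmonic functions. A subsequence converges in $L_{1,\mathrm{loc}}(\C^*)$, and the limit has the required properties.
\end{proof}

\section{Random perturbations}\label{s-rand}

This section proves a resolvent bound and a bound on close pairs of eigenvalues. The second is of the type introduced by Minami \cite{Mi}.

\begin{lemma}\label{minami}
Let $B$ be a compact operator on $\mathcal H_1\oplus\mathcal H_2$, where $\dim\mathcal H_1\lesssim N$. Suppose that its blocks $B_{12},B_{21},B_{22}$ have norm at most $r_0/2$. Let $Z$ be a random matrix on $\mathcal H_1$ whose entries are independent and uniformly distributed in discs centred at $0$, of radii at least $\delta\in(0,1]$. Then for $|z|\ge r_0$ and $0<s\le1$,
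\begin{gather*}
\mathbb E\|(B+Z-z)^{-1}\|\lesssim(N/\delta)^C,\\
\mathbb P\big(B+Z\text{ has at least two eigenvalues in }D(z,s)\big)\lesssim(N/\delta)^Cs^3 ,
\end{gather*}
where eigenvalues are counted with multiplicity.
\end{lemma}

\begin{proof}
The Schur complement $S=B_{11}+Z-z-B_{12}(B_{22}-z)^{-1}B_{21}$ is the sum of $Z$ and a deterministic matrix. We have
\[
R:=(B+Z-z)^{-1}=0\oplus(B_{22}-z)^{-1}+J_1S^{-1}J_2,\qquad\|J_1\|,\|J_2\|\le2 .
\]
Let $p\in\{1,2\}$. By Cramer's rule and a further Schur complement, each $p\times p$ minor of $S^{-1}$ is almost surely of the form $\pm1/\det(Y+Z')$. Here $Z'$ is a $p\times p$ submatrix of $Z$, and $Y$ is independent of $Z'$. For an entry $\zeta$ of $Z$ and any $c\in\C$, we have $\mathbb E|c+\zeta|^{-3/2}\lesssim\delta^{-3/2}$. Integrating successively over the diagonal entries of $Z'$ gives $\mathbb E|\det(Y+Z')|^{-3/2}\lesssim\delta^{-3p/2}$.

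Summing over minors, we find that $\|R\|$ and $\|R\wedge R\|=s_1(R)s_2(R)$ have moments of order $3/2$ bounded by $O((N/\delta)^C)$. If there are two eigenvalues in $D(z,s)$, then $\|R\wedge R\|\ge s^{-2}$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}{\rm(i)}]
Take $\mathcal H_1=\ran\mathbf 1_{[0,R]}(h\Lambda)$. For large fixed $R$, the other three blocks of $h^{-m}(T+K_\omega)$ have norm at most $r_0/2$. Condition on the entries $Z_{jk}$ outside the first block, and apply Lemma \ref{minami} with $\delta=\exp(-C\log^2\frac1h)$. By Jensen's inequality,
\[
\mathbb E\log^+\|(h^{-m}(T+K_\omega)-z)^{-1}\|\lesssim\log^2\tfrac1h .
\]
Apply Corollary \ref{count} to $T+K_\omega$. For each $\psi\in C_c^2(\C^*)$ it gives
\[
\mathbb E\Big|\int\psi\,d(\mu_h(T+K_\omega)-\nu)\Big|\lesssim h^{\kappa/4}.
\]
This is summable along $h_j=j^{-8/\kappa}$. Using countably many $\psi$, we get $\mu_{h_j}(T+K_\omega)\to\nu$ almost surely. For $h_{j+1}\le h\le h_j$, the measure $\mu_h$ differs from $\mu_{h_j}$ by a dilation and a factor that both tend to $1$.
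\end{proof}

\section{Quasimodes and rational functions}\label{s-tools}

We now prepare the three tools used in the construction.

\subsection{Holomorphic families of quasimodes}

The following is a form of the standard construction \cite{Z01,DSZ}.

\begin{lemma}\label{quasi}
Let $\mathcal K\subset\{\beta>0\}\cap\{|\xi|<R/2\}$ be a compact subset of $T^*X\setminus0$, and let $\Pi=\mathbf 1_{[0,R]}(h\Lambda)$. Fix $0<\eta<1/4$ and $J,M\in\mathbb N$. For each $q\in\mathcal K$ there is a polynomial $v_q:\C\to\ran\Pi$ with the following properties, uniformly in $q$ and in $z\in D(\sigma(q),h^{1/2+\eta})$.
\begin{enumerate}[\rm(i)]
\item $\|v_q(\sigma(q))\|=1$ and $\|v_q(z)-v_q(\sigma(q))\|=o(1)$.
\item $\|(A-z)v_q(z)\|_{H^M}\lesssim h^J$.
\item $\langle v_q(z),v_{q'}(z')\rangle=O(h^\infty)$ if $\dist(q,q')\ge h^{1/2-\eta}$ and $z'\in D(\sigma(q'),h^{1/2+\eta})$.
\end{enumerate}
\end{lemma}

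\begin{proof}
Write $q=(x_0,\xi_0)$ in a chart, and let $\chi$ be a cutoff equal to $1$ near $x_0$. For a Schwartz function $v$ put
\[
\mathcal Uv(x)=h^{-d/4}\chi(x)e^{i(x-x_0)\cdot\xi_0/h}\,v\big((x-x_0)/h^{1/2}\big).
\]
Taylor expansion of the symbol at $q$ gives, for every $J'$,
\[
A\mathcal Uv=\mathcal U\sum_{j<J'}h^{j/2}Q_jv+O_{H^M}(h^{J'/2-M}).
\]
The $Q_j$ are differential operators with polynomial coefficients, with $Q_0=\sigma(q)$ and $Q_1=\partial_x\sigma(q)\cdot y+\partial_\xi\sigma(q)\cdot D_y$.

Since $[Q_1,Q_1^*]=\beta(q)>0$, a metaplectic transformation takes $Q_1$ to a positive multiple of $\partial_{y_1}+y_1$. So $Q_1$ annihilates a Gaussian $g$ and has a continuous right inverse $S$ on the Schwartz space. Both can be chosen uniformly in $q\in\mathcal K$. Put
\[
\mathcal V=h^{-1/2}(z-\sigma(q))-\sum_{2\le j<J'}h^{(j-1)/2}Q_j,\qquad v=\sum_{i<J''}(S\mathcal V)^ig .
\]
Then $v$ is polynomial in $z$. In the Schwartz topology, $v=g+O(h^\eta)$ and $(Q_1-\mathcal V)v=O(h^{\eta J''})$. Take $J'$ and $J''$ large, and let $v_q(z)$ be a constant multiple of $\Pi\mathcal Uv$. Since $(1-\Pi)\mathcal Uv=O(h^\infty)$ in every Sobolev norm, (i) and (ii) follow.

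If the base points of $q$ and $q'$ are far apart on the scale $h^{1/2}$, then (iii) follows from the decay of $v$. Otherwise the frequencies are far apart on that scale, and it follows by non-stationary phase.
\end{proof}

\subsection{A rational approximation of an indicator function}

Fix $n\ge1$. Choose $c_0,\dots,c_n$ such that $\sum c_jf(j)=f'(0)$ for all polynomials $f$ of degree at most $n$. Put
\[
\fm=\sum_{j=0}^nc_j(\delta_j+i\delta_{ij}),\qquad\varphi(z)=\int\frac{d\fm(t)}{z-t}.
\]
The measure $\fm$ is carried by $\mathcal J=\{0,1,\dots,n,i,\dots,ni\}$. It annihilates holomorphic polynomials of degree at most $n$, so $\varphi(z)=O(|z|^{-n-2})$ at infinity.

\begin{lemma}\label{theta}
Let $\Omega\subset\C$ be bounded and open, let $\Omega_r=\Omega\cap r\mathbb Z[i]$, and put
\[
\Theta(z)=1+\frac1{2\pi}\sum_{\omega\in\Omega_r}\varphi\Big(\frac{z-\omega}r\Big).
\]
The poles of $\Theta$ are simple, lie within $nr$ of $\partial\Omega$, and have residues $O(r)$. At any fixed positive distance from $\partial\Omega$, as $r\to0$, we have $\Theta=O(r^n)$ inside $\Omega$ and $\Theta=1+O(r^n)$ outside $\Omega$.
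\end{lemma}

\begin{proof}
The total mass of $\fm$ is zero. So the residue of $\Theta$ at a lattice point $\omega'$ vanishes if all or none of the points $\omega'-rt$, $t\in\mathcal J$, belong to $\Omega$. For the same reason, the doubly periodic function $\sum_{\omega\in\mathbb Z[i]}\varphi(z-\omega)$ has no poles, and is constant. Averaging over a period square shows that its value is
\[
\int_\C\varphi\,d^2z=-\pi\int\bar t\,d\fm(t)=-2\pi .
\]
Hence also $\Theta(z)=-\frac1{2\pi}\sum_{\omega\in r\mathbb Z[i]\setminus\Omega}\varphi((z-\omega)/r)$. Apply the decay of $\varphi$ to the two expressions for $\Theta$.
\end{proof}

\subsection{An exponentially small factor}

For $p\in\C$, $\varrho>0$, $\theta\in\mathbb R$ and $k\in\mathbb N$, put
\begin{equation}\label{P}
P(z)=\prod_{j=1}^k\frac1{1-e^jt},\qquad t=\Big(\frac{\varrho e^{i\theta}}{z-p}\Big)^k .
\end{equation}
This function equals $1$ at $\infty$ and has a zero of order $k^2$ at $p$. Its poles are simple. They form a set $\cZ$ of $k^2$ points in $\varrho<|z-p|\le e\varrho$, with mutual distances $\gtrsim1/k$.

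\begin{lemma}\label{expo}
Let $G$ be rational, with all zeros and poles in $D(p,\varrho/3)$ and $G(\infty)=1$. Suppose that $|\log|G||\le\tau$ for $|z-p|\ge\varrho/2$. Let $R$ be the Taylor polynomial of degree $k^2$ of $1/G$ in the variable $1/(z-p)$. Then $PR$ has no poles outside $\cZ$, and, with constants depending only on $\varrho$:
\begin{enumerate}[\rm(i)]
\item $|PR|\lesssim e^{\tau-k^2/2}$ for $|z-p|\le\varrho$;
\item $|RG-1|\le e^{2\tau}2^{-k^2}$ and $|P|\lesssim1+1/\dist(z,\cZ)$ for $|z-p|>\varrho$;
\item $|P-1|\lesssim(e/3)^k$ for $|z-p|\ge3\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pole of $R$ at $p$ is cancelled by the zero of $P$. The $j$-th Taylor coefficient of $1/G$ is at most $e^\tau(\varrho/2)^j$ in modulus. This gives the first bound in (ii), and also $|R|\le2e^\tau|t|^k$ when $|t|\ge1$. For $|t|\ge1$ we have $|1-e^jt|\ge(1-e^{-j})e^j|t|$, so $|P|\lesssim e^{-k^2/2}|t|^{-k}$. This proves (i).

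For any $z$, at most one index $j$ satisfies $|\log|e^jt||<1/2$. The product of the other factors in \eqref{P} is bounded by an absolute constant. For the exceptional index, $|1-e^jt|\gtrsim\min(1,\dist(z,\cZ))$. This completes (ii). Part (iii) follows from $|t|\le3^{-k}$.
\end{proof}

\section{Prescribing the distribution of eigenvalues}\label{s-main}

This section contains the main construction. Let $\cW$ be the set of functions $w\in C_c(\Sigma)$ such that $w\ge0$, $\Delta w\in L_\infty$, and $\Delta w\le2\pi(1-\varepsilon)\nu$ for some $\varepsilon>0$. For $w\in\cW$ put $\mu^w=\nu-\frac1{2\pi}\Delta w$.

\begin{theorem}\label{core}
Let $w\in\cW$ and $M\in\mathbb N$, and let $r_0$ be so small that $\supp w\subset\Ann$. For small $h$ there are finite rank operators $K_h\in\Psi^{-\infty}$ such that $\|K_h\|_M\le h^M$ and $\mu_h(T+K_h)\to\mu^w$ vaguely on $\Ann$.
\end{theorem}

\begin{proof}
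Choose an open set $\Omega$ with $\supp w\subset\Omega\Subset\Sigma\cap\Ann$, and $\varrho>0$ with $\dist(\supp w,\partial\Omega)\ge5\varrho$. Using a smooth partition of unity, write
\[
w=\sum_{l=1}^{l_0}w_l,\qquad\supp w_l\subset D(p_l,\varrho/4),\qquad p_l\in\supp w .
\]
The functions $f_l=\frac1{2\pi}\Delta w_l$ are bounded and have integral zero. Put $f=\sum f_l$.

Choose a compact set $\mathcal K\subset\{\beta>0\}$ that contains a $(2d-2)$-dimensional ball of fixed size in each fibre $\sigma^{-1}(z)$, $z\in\overline\Omega$. Choose $R$ so large that Lemma \ref{quasi} applies and
\begin{equation}\label{high}
\|A(1-\Pi)\|+\|(1-\Pi)A\|\le r_0/4 .
\end{equation}
We use the parameters
\[
\ell=h^{\kappa/10},\qquad k=\lfloor(N\ell^{1/2})^{1/2}\rfloor,\qquad\eta=\frac{\kappa}{80d},\qquad r=h^{1/2+2\eta}.
\]
Thus $N\ell=o(k^2)$, and $k^2+r^{-2}=o(N)$. The integer $n$ of Lemma \ref{theta} will be fixed in Step 5, and $J$ is then taken large in terms of $n$ and $M$. Implied constants may depend on $n$, $M$ and $J$.

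\medskip\noindent
\emph{Step 1. Creating an invariant subspace.}
Define $P_l$ and $\cZ_l$ by \eqref{P} with $p=p_l$. Choose the angles $\theta_l$ one after another so that points of different sets $\cZ_l$ are at least $N^{-3}$ apart. This is possible because each of the $O(N^2)$ pairs excludes a set of angles of measure $O(N^{-3})$. Let $\cZ=\bigcup\cZ_l$.

To each point $z$ of the disjoint union $\cZ\sqcup\Omega_r$ we assign $q(z)\in\mathcal K\cap\sigma^{-1}(z)$, so that the assigned points are at mutual distance at least $h^{1/2-\eta}$. They can be chosen one at a time. Indeed, an earlier choice matters only if it lies over a point within $Ch^{1/2-\eta}$ of $z$, and the number of these is
\[
O\big(k^2h^{1-2\eta}+h^{-6\eta}\big)=o\big(h^{-(1/2-\eta)(2d-2)}\big).
\]
Each excludes a part of the fibre of measure $O(h^{(1/2-\eta)(2d-2)})$. The displayed estimate uses $d\ge2$ and $\kappa/20>2\eta d$.

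Abbreviate $v_{q(\omega)}$ to $v_\omega$. Consider the vectors
\[
v_{q(z)}(z)\quad(z\in\cZ),\qquad v_\omega(\omega+rt)\quad(\omega\in\Omega_r,\ t\in\mathcal J).
\]
List them as $(y_\alpha)$, and let $z_\alpha$ be the corresponding points $z$ or $\omega+rt$. Then $\|(A-z_\alpha)y_\alpha\|_{H^M}\lesssim h^J$. We claim that, for large $J$,
\begin{equation}\label{cond}
\Big\|\sum a_\alpha y_\alpha\Big\|\gtrsim h^{C_n}\max|a_\alpha|,
\end{equation}
with $C_n$ independent of $J$. Vectors coming from different points $q$ are orthogonal up to $O(h^\infty)$, so it suffices to treat the $2n+1$ vectors coming from one $\omega$. Apply the product of the operators $A-z_{\alpha'}$ over the other members $\alpha'\ne\alpha$ of this group. Since the points $z_{\alpha'}$ are $r$-separated, we get
\[
r^{2n}|a_\alpha|\lesssim h^{-2nm}\Big(\Big\|\sum a_{\alpha'}y_{\alpha'}\Big\|+h^J\max|a_{\alpha'}|\Big).
\]
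This proves \eqref{cond}.

Let $\cE\subset\ran\Pi$ be the span of the $y_\alpha$. Define $K_0y_\alpha=-(A-z_\alpha)y_\alpha$, and $K_0=0$ on $\cE^\perp$. Then $K_0$ is smoothing, and \eqref{cond} gives $\|K_0\|_M\le h^{M+1}$ for large $J$. The $y_\alpha$ are eigenvectors of $A+K_0$. The restriction $B_0=(A+K_0)|_\cE$ satisfies
\begin{equation}\label{B0}
\|(B_0-z)^{-1}\|\lesssim h^{-C}\sum_\alpha|z-z_\alpha|^{-1}.
\end{equation}

\medskip\noindent
\emph{Step 2. Spreading out the other eigenvalues.}
Let $K_1$ be a random matrix on $\ran\Pi\ominus\cE$, with independent entries uniformly distributed in the disc of radius $h^{3M+d+2}$. Extend it by zero. Then $\|K_1\|_M\le h^{M+1}$. The operator
\[
\widetilde A=A+K_0+K_1
\]
still has the eigenvectors $y_\alpha$. Its eigenvalues are those of $B_0$ together with those of its compression $A'$ to $\cE^\perp$.

By \eqref{high}, Lemma \ref{minami} applies to $A'$. We use its first bound at the points of $\cZ$ and in integrated form. We use its second bound on a cover of $\overline\Omega$ by $O(s^{-2})$ discs of radius $s$, where $s$ is a high power of $h$. Together with \eqref{B0} and the triangular form of $\widetilde A$, this allows us to fix $K_1$ so that, for some $C_*$:
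\begin{enumerate}[\rm(1)]
\item $\int_\Ann\log^+\|(\widetilde A-z)^{-1}\|\,d^2z\lesssim\log\frac1h$;
\item the eigenvalues of $A'$ in $\Omega$ are simple, and lie at distance at least $h^{C_*}$ from each other and from $\cZ$.
\end{enumerate}
By (1) and Corollary \ref{count}, for $\psi\in C_c^2(\Ann)$,
\begin{equation}\label{localweyl}
\Big|\frac1N\sum_j\psi(\lambda_j(\widetilde A))-\int\psi\,d\nu\Big|\lesssim\ell^5\log\tfrac1h\,\|\Delta\psi\|_\infty .
\end{equation}

\medskip\noindent
\emph{Step 3. Choosing the eigenvalues to be moved.}
Tile the plane by half-open squares $S$ of side $\ell$, with centres $x_S$. Choose integers
\[
n_{l,S}=N\int_Sf_l\,d^2z+O(1),\qquad\sum_Sn_{l,S}=0,
\]
with $n_{l,S}=0$ unless $S$ meets $\supp w_l$. Put $n_S=\sum_ln_{l,S}$. Then $|n_S|\lesssim N\ell^2$.

If $n_S>0$, then $S$ contains at least $n_S$ eigenvalues of $A'$. To see this, take $0\le\psi\le1$ supported in $S$ and equal to $1$ on a concentric square of area $(1-\varepsilon')\ell^2$, with $\|\Delta\psi\|_\infty\le C(\varepsilon')\ell^{-2}$. We have $\nu\ge f_+\,d^2z+\varepsilon\nu$, and $\nu\ge c\,d^2z$ on $\Omega$. So, for $\varepsilon'$ small and fixed,
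\[
\int\psi\,d\nu\ge\int_Sf_+\,d^2z+c'\ell^2 .
\]
The error in \eqref{localweyl} is $o(\ell^2)$. Only $O(\ell^2(k^2+r^{-2}))=o(N\ell^2)$ eigenvalues of $B_0$ lie in $S$. The claim follows.

For each $S$ with $n_S>0$, choose a set $\mathcal Y_S$ of $n_S$ eigenvalues of $A'$ in $S$. Assign $S$ to one index $l(S)$ such that $S$ meets $\supp w_{l(S)}$. Let $\mathcal Y=\bigcup\mathcal Y_S$, and define
\[
G_l(z)=\prod_S(z-x_S)^{-n_{l,S}}\prod_{S:\,l(S)=l}\ \prod_{\lambda\in\mathcal Y_S}\frac{z-x_S}{z-\lambda}.
\]
Their product is
\[
G(z)=\prod_lG_l(z)=\prod_{n_S<0}(z-x_S)^{|n_S|}\prod_{\lambda\in\mathcal Y}\frac1{z-\lambda}.
\]
The zeros and poles of $G_l$ lie in $D(p_l,\varrho/3)$, and $G_l(\infty)=1$. We have $w_l(z)=\int\log|z-t|\,f_l(t)\,d^2t$, and this vanishes for $|z-p_l|\ge\varrho/2$. Comparing the integral with its Riemann sum gives
\begin{equation}\label{Gl}
\big|\log|G_l(z)|\big|\lesssim N\ell\qquad(|z-p_l|\ge\varrho/2).
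\end{equation}

Next let $z\in\Omega$ with $\dist(z,\mathcal Y)\ge h^{C_*}$, and compare $\log|G(z)|$ with $-Nw(z)$. A square at distance at least $2\ell$ from $z$ produces an error $O(N\ell^3/|z-x_S|+\log\frac1h)$. These errors add up to $O(N\ell)$. The remaining $O(1)$ squares contribute at most $O(N\ell^2\log\frac1h)$ to the difference, since zeros near $z$ only decrease $|G(z)|$. As $w\ge0$,
\begin{equation}\label{Gbound}
\log|G(z)|\le-Nw(z)+O(N\ell)\le CN\ell .
\end{equation}
By (2), the same argument bounds the residues of $G$ by $e^{CN\ell}$.

\medskip\noindent
\emph{Step 4. The perturbation determinant.}
Let $R_l$ be obtained from $G_l$ as in Lemma \ref{expo}. By \eqref{Gl} we may take $\tau=O(N\ell)=o(k^2)$. Put
\[
\Xi=\prod_{l=1}^{l_0}P_lR_lG_l,\qquad\Phi=\Theta\,\Xi .
\]
The rational function $\Phi-\Theta=\Theta(\Xi-1)$ vanishes at $\infty$. Its poles are simple, and each is a pole of $\Theta$, a point of $\cZ$, or a point of $\mathcal Y$. All of them are eigenvalues of $\widetilde A$. Thus
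\begin{equation}\label{partial}
\Phi(z)-\Theta(z)=\sum_\lambda\frac{c_\lambda}{z-\lambda},
\end{equation}
with $O(N)$ terms. We claim that
\begin{equation}\label{res}
|c_\lambda|\lesssim r^nN^{3l_0}.
\end{equation}

A pole of $\Theta$ is at distance at least $4\varrho$ from every $p_l$. There $|\Xi-1|\lesssim e^{-ck}$ by Lemma \ref{expo}(ii) and (iii), so \eqref{res} holds.

Now let $\lambda\in\cZ\cup\mathcal Y$. Then $\dist(\lambda,\partial\Omega)\ge2\varrho$, so $|\Theta(\lambda)|\lesssim r^n$. It remains to bound the residue of $\Xi$ by $O(N^{3l_0})$. Put $I=\{l:|\lambda-p_l|\le\varrho\}$, and factor
\[
\Xi=\prod_{l\notin I}P_l\cdot\prod_{l\notin I}(R_lG_l)\cdot\Big[\prod_{l\in I}(P_lR_l)\cdot G\prod_{l\notin I}G_l^{-1}\Big].
\]
The second product is bounded at $\lambda$, by Lemma \ref{expo}(ii). If $I$ is empty, the bracket equals $1$. Otherwise its value at $\lambda$, or its residue when $\lambda\in\mathcal Y$, is at most $e^{-k^2/2+O(N\ell)}$. This follows from Lemma \ref{expo}(i), \eqref{Gl} and \eqref{Gbound}.

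If $\lambda\in\cZ$, the first product has residue $O(N^{3l_0})$, by Lemma \ref{expo}(ii) and the separation of the sets $\cZ_l$. If $\lambda\in\mathcal Y$, the first product is $O(h^{-C_*l_0})$, and $I$ is not empty, so the exponential factor dominates. This proves \eqref{res}.

\medskip\noindent
\emph{Step 5. Realizing $\Phi$ by a small rank one operator.}
For each pole $\lambda$ in \eqref{partial}, choose a unit eigenvector $u_\lambda$ of $\widetilde A$. The identity $u_\lambda=\lambda^{-1}\widetilde Au_\lambda$ and \eqref{high} give $\|\Pi u_\lambda\|\ge1/2$. Iterating the same identity, and using $\|K_0+K_1\|_M\le1$, shows that $u_\lambda$ is smooth and that
\[
\|u_\lambda\|_{H^M}\lesssim h^{-M-m}.
\]

Take $b'$ uniformly at random in the ball of radius $1/4$ in $\ran\Pi$, and put
\[
b=\sum_{\omega\in\Omega_r}v_\omega(\omega)+b' .
\]
Since $\dim\ran\Pi\lesssim N$, we have $\mathbb P(|\langle u_\lambda,b\rangle|\le s)\lesssim Ns^2$. So we can fix $b'$ such that $|\langle u_\lambda,b\rangle|\gtrsim1/N$ for every $\lambda$. By Lemma \ref{quasi}(i) and (iii), the polynomials $g_\omega(z)=\langle v_\omega(z),b\rangle$ satisfy $|g_\omega|\ge1/2$ on $D(\omega,h^{1/2+\eta})$. Define
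\[
a'=-\frac r{2\pi}\sum_{\omega\in\Omega_r}\int\frac{v_\omega(\omega+rt)}{g_\omega(\omega+rt)}\,d\fm(t),\qquad
a''=-\sum_\lambda\frac{c_\lambda u_\lambda}{\langle u_\lambda,b\rangle}.
\]
All vectors in these sums are exact eigenvectors of $\widetilde A$. Therefore
\[
\langle(\widetilde A-z)^{-1}a',b\rangle=\Theta(z)-1,\qquad\langle(\widetilde A-z)^{-1}a'',b\rangle=\Phi(z)-\Theta(z).
\]
The smoothing operator $K_2=\langle\cdot,b\rangle(a'+a'')$ thus satisfies
\begin{equation}\label{WA}
\det\big(1+K_2(\widetilde A-z)^{-1}\big)=\Phi(z).
\end{equation}

The integrand defining $a'$ is holomorphic and bounded for $|t|<h^{-\eta}$, and $\fm$ annihilates polynomials of degree at most $n$. So each integral has norm $O(h^{\eta n})$. It lies in $\ran\Pi$, as does $b$. With \eqref{res} we obtain
\[
\|a'\|_{H^M}\lesssim r^{-1}h^{\eta n-M},\qquad\|a''\|_{H^M}\lesssim r^nN^{3l_0+2}h^{-M-m},\qquad\|b\|_{H^M}\lesssim r^{-2}h^{-M}.
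\]
Hence $\|K_2\|_M\lesssim h^{\eta n-C_1}$, where $C_1$ depends only on $M,m,d$ and $l_0$. Fix $n$ with $\eta n-C_1\ge M+1$. Then
\[
K_h=h^m(K_0+K_1+K_2)
\]
satisfies $\|K_h\|_M\le h^M$ for small $h$.

\medskip\noindent
\emph{Step 6. Counting.}
By \eqref{WA} and the Weinstein--Aronszajn formula, the eigenvalue counting measure of $\widetilde A+K_2$ is that of $\widetilde A$ plus the divisor of $\Phi$. After division by $N$, the former tends to $\nu$ on $\Ann$, by \eqref{localweyl}. The divisor of $G$, divided by $N$, tends to $-f\,d^2z$ by construction. The other factors $\Theta$, $P_l$ and $R_l$ have $O(r^{-2}+k^2)=o(N)$ zeros and poles. So $\mu_h(T+K_h)\to\nu-f\,d^2z=\mu^w$ on $\Ann$.
\end{proof}

\section{Generic operators and admissible measures}\label{s-gen}

In this section we pass from one scale to a generic operator, and from $\cW$ to all admissible measures.

\subsection{A category argument}

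\begin{proposition}\label{baire}
For generic $K\in\Psi^{-\infty}$, the set $\cL(T+K)$ contains the vague closure of $\{\mu^w:w\in\cW\}$.
\end{proposition}

\begin{proof}
The vague topology on positive Radon measures on $\C^*$ has a countable base. Let $\mathcal U$ be a basic open set containing some $\mu^w$, and let $j\in\mathbb N$. Consider
\[
\{K\in\Psi^{-\infty}:\ \mu_h(T+K)\in\mathcal U\ \text{for some }h<1/j\}.
\]
This set is open, because the nonzero eigenvalues of a compact operator depend continuously on the operator. It is dense by Theorem \ref{core}, applied to each of the operators $T+K$ with $M$ large and $r_0$ small. Intersect these sets over $\mathcal U$ and $j$, and use Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}{\rm(ii)}]
Passing to adjoints changes the sign of $\beta$, so we may assume that $\Sigma$ is not empty. A small multiple of a nonnegative bump function in $\Sigma$ gives a nonzero $w\in\cW$. Let $\overline w(s)$ be its mean over $|z|=s$. The measure $\mu^w$ gives no mass to circles centred at $0$, and
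\[
\mu^w(\{|z|>s\})=Vs^{-\rho}+s\,\overline w{}'(s).
\]
Since $\overline w$ is nonzero and compactly supported in $(0,\infty)$, its derivative takes both signs. For generic $K$ we have $\mu^w\in\cL(T+K)$. By \eqref{tight}, each number $s^\rho\mu^w(\{|z|>s\})$ is then a limit point of $t^\rho n(t)$.
\end{proof}

\subsection{Approximation of admissible measures}

We use the following operation. Let $e\ge0$ be integrable with compact support, and let $\psi$ be a smooth radial probability density supported in $D(0,s)$. Put
\[
\mathcal S_\psi e=\frac1{2\pi}\big(\log|\cdot|*\psi-\log|\cdot|\big)*e .
\]
By the mean value property, $\mathcal S_\psi e$ is nonnegative and supported within distance $s$ of $\supp e$. Moreover
\[
\Delta\mathcal S_\psi e=\psi*e-e,\qquad\|\mathcal S_\psi e\|_1\lesssim s^2\|e\|_1 .
\]
The logarithmic cutoff in the next proof follows a classical device of potential theory; see \cite{He}.

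\begin{lemma}\label{dense}
If $\sigma$ is regular, every $\mu\in\cA(\sigma)$ is a vague limit of measures $\mu^w$ with $w\in\cW$.
\end{lemma}

\begin{proof}
Let $\mu=\nu-\frac1{2\pi}\Delta w$ as in Definition \ref{adm}. It suffices to approximate $w$ in $L_{1,\mathrm{loc}}(\C^*)$ by elements of $\cW$, because positive measures that converge as distributions converge vaguely.

Put $\fd(z)=\dist(z,\C\setminus\Sigma)$. In case (R1) let $\vartheta(z)=|z|^{-\rho-2}$. In case (R2) write $\Sigma=\{\theta_1<\arg z<\theta_2\}$, and let
\[
\vartheta(z)=|z|^{-\rho-2}(\arg z-\theta_1)^{q_1/2-1}(\theta_2-\arg z)^{q_2/2-1}.
\]
Here $q_1,q_2\ge1$ are the least codimensions in $S^*X$ of the components of the minimum and maximum sets of $\arg\sigma$. By the Morse--Bott lemma, the density of $\nu$ is comparable to $\vartheta$ near the two boundary rays. By homogeneity, for $z\in\Sigma$ and a small $c_0>0$, we therefore have
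\begin{gather*}
\nu\gtrsim\vartheta\,d^2z,\qquad\nu(D(z,\fd/2))\lesssim\vartheta\fd^2,\\
\nu(D(z,10\fd))\lesssim\vartheta\fd^2\quad\text{if }\fd\le c_0|z|,
\end{gather*}
where $\vartheta$ and $\fd$ are evaluated at $z$.

We first show that
\begin{equation}\label{wL1}
\int_{D(z,\fd/2)}w\,d^2z\lesssim\vartheta\fd^4 .
\end{equation}
If $\fd>c_0|z|$, this follows from condition (a). Otherwise let $y$ be the reflection of $z$ in the nearest boundary ray. Then $w$ and $\nu$ vanish on $D(y,\fd)$. Since $\Delta w\le2\pi\nu$, the mean of $w$ over a circle about $y$ of radius at most $3\fd$ is at most
\[
\int_\fd^{3\fd}\nu(D(y,s))\,\frac{ds}s\lesssim\vartheta\fd^2 .
\]
This proves \eqref{wL1}.

Testing $\mu=\nu-\frac1{2\pi}\Delta w$ against a cutoff now bounds the total variation of $\Delta w$ on $D(z,\fd/4)$ by $O(\vartheta\fd^2)$. The interior $L_1$ gradient estimate gives
\begin{equation}\label{wgrad}
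\int_{D(z,\fd/8)}\big(\fd^{-2}w+\fd^{-1}|\nabla w|\big)\,d^2z\lesssim\vartheta\fd^2 .
\end{equation}

Take $\chi_0\in C_c^\infty(\mathbb R)$ with $0\le\chi_0\le1$ and $\chi_0=1$ near $0$. For large $L$ put
\[
\chi(z)=\chi_0\big(L^{-1}\log|z|\big)\,\chi_0\big(L^{-1}\log[(\arg z-\theta_1)(\theta_2-\arg z)]\big),
\]
omitting the second factor in case (R1). Then $\chi\in C_c^\infty(\Sigma)$ and $\fd|\nabla\chi|+\fd^2|\Delta\chi|\lesssim1/L$. We have
\[
\Delta(\chi w)=\chi\Delta w+e,\qquad e=2\nabla\chi\cdot\nabla w+w\Delta\chi .
\]
Cover $\Sigma$ by Whitney discs $B_j=D(z_j,\fd(z_j)/8)$ whose doubles have bounded overlap. Split $|e|$ into a finite sum $\sum e_j$, with $e_j\ge0$ supported in $B_j$. By \eqref{wgrad}, $\|e_j\|_1\lesssim\vartheta(z_j)\fd(z_j)^2/L$. Let $\psi_j$ be a standard radial mollifier with the radius of $B_j$, and put
\[
w_L=\chi w+\sum_j\mathcal S_{\psi_j}e_j .
\]
Then $w_L\ge0$ has compact support in $\Sigma$, and
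\[
\Delta w_L\le\chi\Delta w+\sum_j\psi_j*e_j\le2\pi(1+C/L)\,\nu .
\]
Moreover $w_L\to w$ in $L_{1,\mathrm{loc}}(\C^*)$, because $\vartheta\fd^2$ is locally integrable there.

Multiplying by a constant close to $1$, we are reduced to approximating a function $w\ge0$ with compact support in $\Sigma$ and $\Delta w\le2\pi(1-2\varepsilon)\nu$. Let $w^t$ be its mollification at scale $t$. Identify $\nu$ with its density, and put
\[
e^t=\big(\Delta w^t-2\pi(1-2\varepsilon)\nu\big)_+ .
\]
Each $e^t$ is bounded. These functions are supported in a fixed compact subset of $\Sigma$, and $\|e^t\|_1\to0$ because $\nu$ is absolutely continuous. Fix a radial mollifier $\psi$ of small radius. Then $\psi*e^t\to0$ uniformly. So $w^t+\mathcal S_\psi e^t$ belongs to $\cW$ for small $t$, and it tends to $w$ in $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (i) follows from Lemma \ref{dense} and Theorem \ref{core} by a diagonal argument, in which $\mu^w\to\mu$, $M\to\infty$ and $r_0\to0$ slowly as $h\to0$.

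For (ii), Lemma \ref{dense} and Proposition \ref{baire} give $\cA(\sigma)\subset\cL(T+K)$ for generic $K$. In case (R1) the reverse inclusion holds for every $K$, by Theorem \ref{thmA}. In case (R2) the operator $T$ is elliptic of index zero. So $T+K$ is injective for $K$ in an open and dense set, and Theorem \ref{thmA} applies again.
\end{proof}

\section{Examples}\label{s-ex}

We conclude by showing that regularity is typical, and by working out two examples. Where $\sigma=|\sigma|e^{if}\ne0$, we have $\beta=-2|\sigma|\{|\sigma|,f\}$.

\begin{proposition}\label{regular-generic}
Among elliptic symbols homogeneous of degree $-m$, with the topology of $C^\infty(S^*X)$, the regular symbols contain an open and dense set.
\end{proposition}

\begin{proof}
Identify $S^*X$ with $\{|\sigma|=1\}$, which carries the contact form $\alpha=\xi\cdot dx$. Its Reeb field $\mathcal R$ is a multiple of the Hamilton field of $|\sigma|$. Hence $\beta$ is a nowhere vanishing multiple of $\mathcal Rf$, where $f=\arg\sigma$ is circle-valued. Impose two conditions:
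\begin{itemize}
\item $f$ is a Morse function with distinct critical values;
\item $\mathcal Rf,\mathcal R^2f,\dots,\mathcal R^{2d}f$ have no common zero.
\end{itemize}
Both conditions are open. They are dense by jet transversality, since $\dim S^*X=2d-1$. The first makes $\nu$ absolutely continuous and the extrema of $f$ nondegenerate. As $S^*X$ is connected, the range of $f$ is an arc or the whole circle. It remains to find a point with $\beta>0$ on $\{f=\theta\}$, for each $\theta$ interior to this range.

Such a level set contains regular points. Otherwise it would be a single local extremum, and nearby values would be attained on one side of $\theta$ only. On the regular part of the level set, the exact form $(d\alpha)^{d-1}$ equals $\mathcal Rf$ times a volume form. By Stokes' theorem its integral is zero; if there is a critical point, we excise a small ball around it and let the radius tend to zero. The function $\mathcal Rf$ cannot vanish identically on the regular part, since then an arc of a Reeb orbit would lie in the level set, contrary to the second condition. So $\mathcal Rf$ takes both signs there.
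\end{proof}

\begin{example}\label{ex1}
On $X=(\mathbb R/2\pi\mathbb Z)^d$ let $T=e^{ix_1}\Lambda^{-m}$. Then $\beta=2m\xi_1|\xi|^{-2m-2}$, so $\Sigma=\C^*$. The measure $\nu$ is rotation invariant, and $\sigma$ is regular. The functions
\[
w_0=\frac V\rho|z|^{-\rho},\qquad w_1=w_0-eV\log^+\frac1{|z|}
\]
satisfy Definition \ref{adm}. They give, respectively, the zero measure and the uniform measure of mass $eV$ on the unit circle.

Conversely, taking circular means in Theorem \ref{thmA} gives
\[
\int\log^+(|t|/s)\,d\mu(t)\le Vs^{-\rho}/\rho
\]
for every limit measure $\mu$. With $s=e^{-1/\rho}$ this yields $\mu(\{|t|\ge1\})\le eV$. By Theorem \ref{thmB} and \eqref{tight}, for generic $K$,
\[
\liminf_{t\to0}t^\rho n(t)=0,\qquad\limsup_{t\to0}t^\rho n(t)=eV .
\]
For $m=d$, the same operator $T+K$ satisfies $j\,s_j(T+K)\to V$, and the sums \eqref{klps} are bounded.
\end{example}

\begin{example}
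Let $g$ be a real Morse function on $X$ with oscillation less than $2\pi$. Consider the elliptic differential operator $P=e^{ig}(1+\Delta_X)$ and its inverse $T$. Then $\sigma=e^{-ig}|\xi|^{-2}$, and $\beta$ is a nowhere vanishing multiple of $\langle\xi,dg\rangle$. Every interior level set of $g$ separates $X$, and so contains a regular point. Hence $\sigma$ is regular of type (R2).

The map $K\mapsto(P+K)^{-1}-T$ is a homeomorphism between neighbourhoods of $0$ in $\Psi^{-\infty}$. So for a generic small smoothing perturbation of $P$, the limit distributions of the reciprocal eigenvalues are exactly the measures in $\cA(\sigma)$. In particular, its eigenvalue counting function is not asymptotic to any constant multiple of $\lambda^{d/2}$.
\end{example}

\end{document}
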